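\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{problemdef}[1]{\begin{description}\item[\normalfont #1:]}{\end{description}}

\newcommand{\NP}{\textsf{NP}}
\newcommand{\coNP}{\textsf{coNP}}
\newcommand{\FPT}{\textsf{FPT}}
\newcommand{\W}[1]{\textsf{W[#1]}}
\newcommand{\GI}{\textup{\textsc{GI}}}
\newcommand{\LVD}[2]{\ensuremath{#1\textup{-LVD}_{#2}}}
\newcommand{\F}{\mathbb{F}_2}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\vd}{vd}
\DeclareMathOperator{\ed}{ed}

\title{Deciding Whether Three Cards Belong to One Deck\\ is NP-Complete}
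\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Hemaspaandra, Hemaspaandra, Radziszowski and Tripathi showed that many decision problems from graph reconstruction are equivalent to Graph Isomorphism~\cite{HHRT07}. They left open the complexity of \textsc{Legitimate Vertex-Subdeck} for $k\ge3$. This problem asks whether $k$ given graphs are cards, i.e., vertex-deleted subgraphs, of a single graph. We settle its complexity and prove related lower bounds:
\begin{itemize}
\item The problem is \NP-complete for every $k\ge3$ and every fixed number~$c$ of vertices deleted per card. For $k=3$ this holds for cards of treewidth at most~$2$.
\item It stays \NP-complete when $n^{1-\varepsilon}$ of the $n$ cards are given. Deciding whether three given cards determine a given graph is \coNP-hard.
\item With $c$ as parameter, checking a single card against a given graph is \W1-hard. Deciding whether two graphs have a common card is \W2-hard, and the least such~$c$ has no fixed-parameter approximation of any computable ratio unless $\FPT=\W1$.
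\item Graph edit distance is \W1-hard with the distance as parameter, even to approximate within any constant factor. This holds for graphs of maximum degree~$3$, whose isomorphism problem is solvable in polynomial time.
\end{itemize}
\end{abstract}

\section{Introduction}

A \emph{card} of a graph $G$ is a subgraph $G-v$, considered up to isomorphism, and the \emph{deck} of~$G$ is the multiset of its cards. The Reconstruction Conjecture of Kelly and Ulam states that every graph on at least three vertices is determined by its deck. Harary~\cite{Har64} raised the corresponding existence question, known as the legitimate deck problem: which collections of graphs are decks?

The complexity of this question is usually compared with that of Graph Isomorphism (\GI). Mansfield~\cite{Man82} showed that it is \GI-hard. Kratsch and Hemaspaandra~\cite{KH94} proved that checking a deck against a given graph is equivalent to~\GI, and they solved the legitimate deck problem in polynomial time for graphs of bounded degree, treewidth or genus.

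A small part of the deck often carries all the information, as almost every graph is determined by three of its cards~\cite{Bol90}. Hemaspaandra et~al.~\cite{HHRT07} studied the complexity of such partial decks, and they also allowed \emph{$c$-cards}, which arise by deleting $c$~vertices. For fixed $k\ge2$ and $c\ge1$ they defined the following problem.

\begin{problemdef}{\textsc{Legitimate Vertex-Subdeck} (\LVD kc)}
Given graphs $C_1,\dots,C_k$, decide whether there are a graph~$G$ and distinct $c$-element sets $T_1,\dots,T_k\subseteq V(G)$ with $G-T_j\cong C_j$ for all~$j$.
\end{problemdef}

Such a graph $G$ is called a \emph{preimage}. They showed that \LVD2c is equivalent to~\GI. They proved the same, for all $k$ and~$c$, for the version with edge-deleted subgraphs and for the versions in which $G$ is part of the input. For \LVD kc with $k\ge3$ they obtained only \GI-hardness. It remained open whether this problem is also equivalent to~\GI.

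In Section~\ref{sec:subdeck}, we prove our main result: \LVD kc is \NP-complete for all $k\ge3$ and $c\ge1$. Hence it does not reduce to \GI{} unless the polynomial hierarchy collapses~\cite{Sch88}. This completes the classification of the subdeck problems of~\cite{HHRT07}. For $k=3$ our cards have treewidth at most~$2$, and in particular they are planar. The idea is that three cards can show the three two-dimensional projections of a three-dimensional table and nothing else. Recovering a table from these projections is hard, as is known from work on Latin squares~\cite{Col84} and on statistical data security~\cite{IJ94}.

In Section~\ref{sec:many}, we extend the hardness to subdecks with $n^{1-\varepsilon}$ cards, where $n$ is the order of the preimage. Under the Exponential Time Hypothesis (ETH), we come within a polylogarithmic factor of the full deck. Our reductions do not apply to the full deck itself. We also show that it is \coNP-hard to verify that three given cards determine a graph.

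The reductions to \GI{} in~\cite{HHRT07} enumerate the deleted sets, so the degree of their polynomial running time grows with~$c$. In Section~\ref{sec:vertex}, we take $c$ as a parameter. Checking one card is then the following problem of Marx and Schlotter~\cite{MS09,MS13}.

\begin{problemdef}{\textsc{Cleaning}}
Given graphs $G$ and $H$, decide whether $G-T\cong H$ for some $T\subseteq V(G)$. The parameter is $c=|V(G)|-|V(H)|$.
\end{problemdef}

They gave fixed-parameter algorithms when $H$ is a tree, when $H$ is $3$-connected and $G$ is planar, and when both are interval graphs. For general graphs they noted that the case $c=0$ is~\GI. We show that \textsc{Cleaning} is \W1-hard. So even a polynomial-time algorithm for \GI{} would not put it in \FPT, unless $\FPT=\W1$. When vertices may be deleted from both graphs, we obtain \W2-hardness and inapproximability.

In Section~\ref{sec:edge}, we turn to edges. The \emph{edit distance} $\ed(X,Y)$ is the least number of insertions and deletions of edges and isolated vertices that turn $X$ into a graph isomorphic to~$Y$. Computing it is \NP-hard~\cite{ZTW09}, even for trees~\cite{GRW18}, and polynomial-time approximation of related measures is studied in~\cite{AKKV12,OWWZ14}. We are not aware of an earlier lower bound, other than \GI-hardness, with the distance as parameter. We prove \W1-hardness for graphs of maximum degree~$3$. In contrast, finding an isomorphism that moves few vertices is fixed-parameter tractable~\cite{Sch11}.

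All our reductions use the parity gadget of Cai, F\"urer and Immerman~\cite{CFI92}. It has been used before to encode circuits~\cite{Tor04} and linear equations~\cite{OWWZ14} in isomorphism problems, and to prove \W1-hardness of a colored automorphism problem~\cite{AKKT17}. In Sections~\ref{sec:subdeck} and~\ref{sec:vertex} it stores a bit that disappears as soon as any one of several chosen vertices is deleted.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite, simple and undirected, and $[k]=\{1,\dots,k\}$. Maps between vertex-colored graphs are required to preserve colors. Colors serve only as an intermediate device; the graphs in our theorems are uncolored. A partial map $\pi$ from $V(X)$ to $V(Y)$ \emph{preserves} an edge $vw$ of~$X$ if $\pi(v)$ and $\pi(w)$ are defined and adjacent. Otherwise it \emph{loses} the edge. For parameterized complexity we refer to~\cite{CFK15}. We use ETH in the following form~\cite{IPZ01}: for some $\delta>0$, satisfiability of $3$-CNF formulas with $s$ clauses cannot be decided in time $\mathcal{O}(2^{\delta s})$.

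A \emph{system} $L$ is a list of linear equations over~$\F$, each with one, two or three variables. We write $L_0$ for the system obtained by replacing all right-hand sides by~$0$.

\begin{definition}
The colored graph $Z(L)$ has two vertices $z^0,z^1$ for each variable~$z$, called the \emph{pair} of~$z$. It has a vertex $(e,\alpha)$ for each equation~$e$ and each assignment~$\alpha$ to the variables of~$e$ that satisfies~$e$. This vertex is adjacent to $z^{\alpha(z)}$ for every variable~$z$ of~$e$. Each pair is a color class, and so is the set of vertices of each equation.
\end{definition}

The graphs $Z(L_0)$ and $Z(L)$ have the same color class sizes and the same number of edges. The following properties are standard.

\begin{lemma}\label{lem:cfi}
Let $L$ be a system.
\begin{enumerate}[nosep,label=(\alph*)]
\item If $\xi$ is a solution of $L$, then $z^a\mapsto z^{a+\xi(z)}$ and $(e,\alpha)\mapsto(e,\alpha+\xi|_e)$ define an isomorphism from $Z(L_0)$ to $Z(L)$.
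\item Let $\pi$ be a partial map from $Z(L_0)$ to $Z(L)$, and let $\xi$ be an assignment with $\pi(z^0)=z^{\xi(z)}$ whenever $\pi(z^0)$ is defined. If $\pi$ preserves all edges at $(e,0)$, then $\xi$ satisfies the equation~$e$ of~$L$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), adding $\xi|_e$ is a bijection from the solutions of $e$ in~$L_0$ to its solutions in~$L$, and it is compatible with the edges. For (b), the vertex $(e,0)$ is mapped to $(e,\alpha)$ for some solution~$\alpha$. This vertex is adjacent to $z^{\xi(z)}$ for each variable~$z$ of~$e$, so $\alpha=\xi|_e$.
\end{proof}

For $r\ge1$ and $\beta\in\F$, the \emph{parity system} $P(x_1,\dots,x_r;\beta)$ uses new variables $s_2,\dots,s_r$. Writing $s_1$ for~$x_1$, its equations are
\[
s_{t-1}+x_t+s_t=0\quad(2\le t\le r)\qquad\text{and}\qquad s_r=\beta.
\]
An assignment to $x_1,\dots,x_r$ extends to a solution if and only if its sum is~$\beta$. Each variable occurs in at most two equations, and no two equations have the same set of variables. For $r\ge2$, the graph of the parity system is connected.

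\section{Legitimate subdecks}\label{sec:subdeck}

In this section, we show that \LVD kc is \NP-complete for $k\ge3$ and $c\ge1$. We reduce from the completion of partial Latin squares.

\begin{theorem}[\cite{Col84,CCS84}]\label{thm:latin}
It is \NP-complete to decide whether a partial Latin square has a completion. It is also \NP-complete to decide, given a partial Latin square and one completion, whether there is another completion.
\end{theorem}

Consider a partial Latin square of order~$q$ with $m\ge1$ empty cells. Let $V_1,V_2,V_3$ be its sets of rows, columns and symbols, and let $V$ be their disjoint union. We define a tripartite graph~$\Gamma$ on~$V$. A row and a column are adjacent if their common cell is empty. A symbol is adjacent to each row and column in which it does not yet occur. For $i\in[3]$, let $E_i$ be the set of edges that avoid~$V_i$; then $|E_i|=m$. The completions correspond bijectively to the \emph{triangle decompositions} of~$\Gamma$, i.e., to the partitions of its edge set into triangles. We regard edges and triangles as subsets of~$V$.

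Our first step is a graph~$R$ that can store a subset of~$V$. Let
\[
J(v)=\begin{cases}\{1\}&\text{if }v\in V_1,\\ \{2\}&\text{if }v\in V_2,\\ \{3,\dots,k\}&\text{if }v\in V_3.\end{cases}
\]
The system $L$ is the disjoint union of the parity systems $P\bigl((x_{v,j})_{j\in J(v)};0\bigr)$ for $v\in V$. To obtain~$R$, we start with $Z(L)$ and drop its colors. For each variable~$z$ we add a vertex adjacent to $z^0$ and~$z^1$. We join these new vertices into a path, the \emph{spine}, on which the variables belonging to~$V_1$ come first, then those of~$V_2$, and then those of~$V_3$. Finally, we attach a triangle to each spine vertex, using two new vertices for each triangle. The first spine vertex receives a second triangle. The graph~$R$ is connected, has $\mathcal{O}(kq)$ vertices, and has maximum degree~$7$.

\begin{definition}
A \emph{marking} $\mu$ assigns a bit $\mu(v,j)$ to each $v\in V$ and $j\in J(v)$. It \emph{selects} the vertices $x_{v,j}^{\mu(v,j)}$ of~$R$. Its \emph{value} is
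\[
\val(\mu)=\Bigl\{v\in V\Bigm|\textstyle\sum_{j\in J(v)}\mu(v,j)=1\Bigr\}.
\]
\end{definition}

\begin{lemma}\label{lem:aut}
Every automorphism of $R$ maps each pair onto itself, and thus acts on markings. Two markings are in the same orbit if and only if they have the same value.
\end{lemma}
\begin{proof}
The only triangles of $R$ are the attached ones. So the spine consists of the vertices of degree more than~$2$ that lie in a triangle, and only its first vertex lies in two triangles. Hence an automorphism fixes the spine pointwise. It preserves each pair, as a pair consists of those neighbors of a spine vertex that lie in no triangle. Different equations have different sets of variables, so it preserves all colors of~$Z(L)$.

By Lemma~\ref{lem:cfi}, the automorphisms therefore act on the pairs exactly as the maps $z^a\mapsto z^{a+\xi(z)}$ for the solutions~$\xi$ of~$L$. The restrictions of these solutions to the variables~$x_{v,j}$ are exactly the markings with empty value.
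\end{proof}

Let $D=m|V|+c+8$. For markings $\mu_1,\dots,\mu_m$ we define a graph $G(\mu_1,\dots,\mu_m)$ as follows.
\begin{itemize}
\item It contains $m$ disjoint copies of $R$.
\item It contains disjoint sets $H_1,\dots,H_k$ of $c$ new vertices each, which we call \emph{hubs}. We attach $2D$ new leaves to each hub in~$H_1$, and $D$ new leaves to every other hub.
\item For each $j\in[k]$ we choose one hub $h_j\in H_j$. For all $t\in[m]$ and all $v$ with $j\in J(v)$, we join $h_j$ to $x_{v,j}^{\mu_t(v,j)}$ in the $t$-th copy of~$R$.
\end{itemize}
As $x_{v,j}$ occurs in only one equation, selected vertices have degree at most~$4$. So every vertex that is not a hub has degree at most~$7$.

The next lemma says that deleting $H_j$ erases one of the three coordinates of each value.

\begin{lemma}\label{lem:forget}
Let $j\in[k]$ and $i=\min\{j,3\}$. The isomorphism type of $G(\mu_1,\dots,\mu_m)-H_j$ depends only on the multiset of the sets $\val(\mu_t)\setminus V_i$ for $t\in[m]$.
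\end{lemma}
\begin{proof}
The order of the markings does not matter. Suppose $\val(\mu_t)\setminus V_i=\val(\mu'_t)\setminus V_i$ for all~$t$. The bits $\mu'_t(v,j)$ with $v\in V_i$ only affect edges at the deleted hub~$h_j$. By changing them we can achieve $\val(\mu'_t)=\val(\mu_t)$. Lemma~\ref{lem:aut} then gives an automorphism of the $t$-th copy of~$R$ that takes $\mu_t$ to~$\mu'_t$. These automorphisms, together with the identity on all other vertices, form the required isomorphism.
\end{proof}

We can now define the cards. For $j\in[k]$ and $i=\min\{j,3\}$, choose markings $\mu_1,\dots,\mu_m$ whose values are the $m$ edges in~$E_i$, and let
\[
C_j=G(\mu_1,\dots,\mu_m)-H_j.
\]
This needs no knowledge of a completion. A preimage of these cards is not required to have the intended form, and its deleted sets need not consist of hubs by definition. The proof of the following lemma rules out other ways of fitting the cards together.

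\begin{lemma}\label{lem:preimage}
The graphs $C_1,\dots,C_k$ have a preimage if and only if $\Gamma$ has a triangle decomposition. For $c=1$, the isomorphism types of preimages correspond bijectively to the triangle decompositions.
\end{lemma}
\begin{proof}
Let $\Delta_1,\dots,\Delta_m$ be a triangle decomposition, and choose markings with $\val(\mu_t)=\Delta_t$. For each $i\in[3]$, the sets $\Delta_t\setminus V_i$ run through~$E_i$. By Lemma~\ref{lem:forget}, the graph $G(\mu_1,\dots,\mu_m)$ is a preimage with $T_j=H_j$.

Conversely, let $G$ be any preimage. For each~$j$, we identify $C_j$ with $G-T_j$ by a fixed isomorphism. The degree of a vertex in~$G$ exceeds its degree in a card by at most~$c$. Let $\Sigma$ be the set of vertices that have degree at least~$D$ in~$G$.

\begin{claim}
For each $j$, we have $T_j\subseteq\Sigma$, and $\Sigma\setminus T_j$ is the set of hubs of~$C_j$. Moreover, $T_1$ is the set $H_1$ of the card~$C_2$.
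\end{claim}

The hubs of $C_j$ have degree at least~$D$, and its other vertices have degree at most $7+c<D$ in~$G$. So $\Sigma\setminus T_j$ is the set of hubs of~$C_j$, which has size $(k-1)c$. Every vertex of $C_1$ has degree at most $D+m|V|+c<2D$ in~$G$. The $c$ vertices of the set $H_1$ of~$C_2$ have degree at least~$2D$, so they form~$T_1$. In particular, $T_1\subseteq\Sigma$ and $|\Sigma|=kc$. Now $|\Sigma\setminus T_j|=(k-1)c$ implies $T_j\subseteq\Sigma$ for all~$j$, which proves the claim.

It follows that $G-\Sigma$ is contained in every card, and that it consists of $m$ components isomorphic to~$R$ and of isolated vertices. We fix an isomorphism from each of these $m$ components to~$R$. By Lemma~\ref{lem:aut}, the pair of a variable inside a component does not depend on this choice. In particular, all cards agree on it.

Consider the edges between $\Sigma$ and the $t$-th component. Those at $\Sigma\setminus T_1$ all appear in~$C_1$. Thus there is exactly one into the pair of each $x_{v,j}$ with $j\ge2$, and there are no others. Those at $T_1$ all appear in~$C_2$, where they are the edges at~$H_1$. Thus there is exactly one into the pair of each~$x_{v,1}$, and there are no others. Together these edges define a marking~$\mu_t$. Its value~$\Delta_t$ does not depend on the chosen isomorphism, again by Lemma~\ref{lem:aut}.

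Let $i\in[3]$. If $v\notin V_i$ and $j\in J(v)$, then $j\ne i$. So in each component of $G-\Sigma$ isomorphic to~$R$, the card $C_i$ has an edge from a hub into the pair of~$x_{v,j}$. This must be the unique edge of~$G$ from $\Sigma$ into that pair. By the definition of~$C_i$, the sets $\Delta_t\setminus V_i$ for $t\in[m]$ are therefore the edges in~$E_i$, each occurring once. As this holds for all $i\in[3]$, the sets $\Delta_1,\dots,\Delta_m$ form a triangle decomposition.

Now let $c=1$. As $T_1,T_2,T_3$ are distinct singletons, any two vertices of~$\Sigma$ appear together in some card. Hence $\Sigma$ is an independent set, and no isolated vertex of $G-\Sigma$ has two neighbors in~$\Sigma$. The set $\Sigma$ consists of the hub $h_1$ of~$C_2$ and the hubs $h_2,\dots,h_k$ of~$C_1$. Their sets of leaves are disjoint and thus exhaust the $(k+1)D$ isolated vertices of $G-\Sigma$. This shows $G\cong G(\mu_1,\dots,\mu_m)$. Finally, the hubs of such a graph are recognizable by their degrees. So by Lemma~\ref{lem:aut}, two such graphs are isomorphic if and only if they have the same multiset of values.
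\end{proof}

\begin{theorem}\label{thm:main}
For all $k\ge3$ and $c\ge1$, the problem \LVD kc is \NP-complete. For $k=3$, this holds even if all cards have treewidth at most~$2$.
\end{theorem}
\begin{proof}
A certificate consists of a preimage, the sets~$T_j$ and the $k$ isomorphisms. The cards can be constructed in polynomial time, so hardness follows from Theorem~\ref{thm:latin} and Lemma~\ref{lem:preimage}.

Let $k=3$. To \emph{eliminate} a vertex means to make its neighbors pairwise adjacent and to delete it. It suffices to eliminate all vertices of a card in an order in which each has at most two neighbors when its turn comes. All equations of $L$ now have a single variable. We can therefore eliminate the leaves of the hubs, the new vertices of the triangles, the vertices of the equations, and then the pairs. What remains of each copy of~$R$ is its spine $b_1,\dots,b_r$. It has neighbors in just two hubs $h$ and~$h'$, and all its neighbors of~$h$ precede all its neighbors of~$h'$. Let $b_s$ be the last neighbor of~$h$. We eliminate $b_1,\dots,b_s$ and then $b_r,\dots,b_{s+1}$. After treating all copies, only the edge $hh'$ and isolated vertices are left.
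\end{proof}

\section{Many cards and unique preimages}\label{sec:many}

In this section, we let $c=1$. The construction above takes time polynomial in $q$ and~$k$, and its preimages have order $n\le\kappa kq^3$ for an absolute constant~$\kappa$. As this bound is linear in~$k$, we can make the subdeck a large part of the deck.

\begin{corollary}\label{cor:many}
Consider the legitimate subdeck problem in which the number~$k$ of cards is part of the input and the cards have $n-1$ vertices.
\begin{enumerate}[nosep,label=(\alph*)]
\item For each $\varepsilon>0$, it is \NP-complete on instances with $k\ge n^{1-\varepsilon}$.
\item There is a constant $b$ such that, assuming ETH, it has no polynomial-time algorithm on instances with $k\ge n/(\log n)^b$.
\end{enumerate}
\end{corollary}
\begin{proof}
For (a), choose $k=\max\{3,\lceil\kappa q^3\rceil^{\lceil1/\varepsilon\rceil}\}$. This is polynomial in~$q$, and $n\le k^{1+\varepsilon}$ implies $k\ge n^{1-\varepsilon}$.

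For (b), Theorem~\ref{thm:latin} turns a $3$-CNF formula with $s$ clauses into a partial Latin square of order $q=\mathcal{O}(s^a)$ for some constant~$a$. Choose $k=2^{\lceil\sqrt s\rceil+1}$. Then $\log n\ge\sqrt s$ and $n/k=\mathcal{O}(s^{3a})$, so $k\ge n/(\log n)^{6a+1}$ for large~$s$. A polynomial-time algorithm for such instances would decide satisfiability in time $2^{\mathcal{O}(\sqrt s)}$.
\end{proof}

\begin{corollary}\label{cor:unique}
Given a graph $G$ and three of its cards, it is \coNP-hard to decide whether every preimage of these cards is isomorphic to~$G$.
\end{corollary}
\begin{proof}
Given a partial Latin square and a completion, we construct $C_1,C_2,C_3$ and the preimage~$G$ that corresponds to the completion. By Lemma~\ref{lem:preimage}, there is a preimage not isomorphic to~$G$ if and only if there is another completion. Now Theorem~\ref{thm:latin} applies.
\end{proof}

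\section{Vertex deletions as parameter}\label{sec:vertex}

In this section, we consider \textsc{Cleaning} and its two-sided version. For graphs $X$ and~$Y$ of the same order, let $\vd(X,Y)$ be the least $c\ge0$ such that they have a common $c$-card. Equivalently, their largest common induced subgraph has $|V(X)|-\vd(X,Y)$ vertices.

We first need a way to remove colors that is not disturbed by deletions. Let $X$ be a graph with $n$ vertices and colors $1,2,\dots$. The uncolored graph $X^+$ arises by attaching $3ni$ leaves to each vertex of color~$i$.

\begin{lemma}\label{lem:leaves}
Let $X$ and $Y$ be colored graphs of order~$n$ with the same color class sizes.
\begin{enumerate}[nosep,label=(\alph*)]
\item If $S\subseteq V(X)$ and $T\subseteq V(Y)$ satisfy $X-S\cong Y-T$, then $X^+-S\cong Y^+-T$.
\item If $X^+-S\cong Y^+-T$ and $|S|=|T|\le n$, then $X-(S\cap V(X))\cong Y-(T\cap V(Y))$.
\end{enumerate}
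\end{lemma}
\begin{proof}
In (a), the sets $S$ and $T$ contain the same number of vertices of each color. So deleting them isolates the same number of leaves, and the isomorphism extends. In (b), each remaining original vertex of color~$i$ has degree between $3ni-n$ and $3ni+n$. These ranges are disjoint, and they do not contain $0$ or~$1$. Hence the isomorphism preserves the original vertices and their colors.
\end{proof}

Let $u=(u_1,\dots,u_r)$ be a tuple of distinct vertices, called \emph{guards}. A \emph{lock} on~$u$ with bit~$\beta$ is a new copy of $Z(P(x_1,\dots,x_r;\beta))$ together with the edges $u_tx_t^0$ for $t\in[r]$. Guards never share a color with vertices of locks. Lemma~\ref{lem:cfi} gives the following two facts.
\begin{enumerate}[label=(L\arabic*)]
\item After at least one guard $u_t$ is deleted, the locks on~$u$ with bits $0$ and~$1$ are isomorphic by a map that fixes the remaining guards. This map comes from the solution with $x_t=1$ and $x_{t'}=0$ for $t'\ne t$.
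\item If a map from a lock with bit~$0$ to a lock with bit~$\beta$ preserves all edges inside the lock and takes each $x_t^0$ to~$x_t^0$, then $\beta=0$.
\end{enumerate}

The difficulty with \textsc{Cleaning} is that the reduction must output the card without knowing which vertices are deleted. We use a family of locks that is so symmetric that all choices look alike once the bits are erased.

\begin{theorem}\label{thm:cleaning}
\textsc{Cleaning} is \W1-hard. Assuming ETH, it cannot be solved in time $f(c)\,n^{o(c)}$ for any computable~$f$.
\end{theorem}
\begin{proof}
Both statements hold for \textsc{Multicolored Clique}~\cite{CFK15}, and we give a polynomial-time reduction that preserves the parameter. Let $K$ be a $c$-partite graph. After adding isolated vertices, its classes are $U_i=\{i\}\times\mathbb{Z}_N$ for $i\in[c]$, with $N\ge2$.

The vertices of $K$ serve as guards, where $U_i$ has color~$i$. There are no edges between guards. For $i<j$ and $a,b\in\mathbb{Z}_N$, we add a lock $Q_{ij}^{ab}$ on the tuple
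\[
\bigl((i,a+1),\dots,(i,a+N-1),\ (j,b+1),\dots,(j,b+N-1)\bigr).
\]
Its guards are thus all vertices of $U_i\cup U_j$ except $(i,a)$ and~$(j,b)$. Locks with the same $i$ and~$j$ use the same colors, and otherwise their colors are different. In the graph~$X$, all locks have bit~$0$. In the graph~$Y$, the lock $Q_{ij}^{ab}$ has bit~$0$ if $(i,a)$ and $(j,b)$ are adjacent in~$K$, and bit~$1$ otherwise. Let $S_0=\{(i,0)\mid i\in[c]\}$. The reduction outputs $G=Y^+$ and $H=X^+-S_0$.

Suppose $T=\{(i,a_i)\mid i\in[c]\}$ is a clique. Every lock $Q_{ij}^{ab}$ with bit~$1$ has $(a,b)\ne(a_i,a_j)$, so it has a guard in~$T$. By (L1), we get $Y-T\cong X-T$. Shifting each $U_i$ by~$a_i$ and mapping $Q_{ij}^{ab}$ to $Q_{ij}^{a+a_i,\,b+a_j}$ is an automorphism of~$X$ that takes $S_0$ to~$T$. Thus $Y-T\cong X-S_0$, and Lemma~\ref{lem:leaves} gives $G-T\cong H$.

Conversely, suppose $G-T\cong H$, so that $|T|=c$. Lemma~\ref{lem:leaves} yields an isomorphism $\pi$ from $X-S_0$ to $Y-(T\cap V(Y))$. Comparing color class sizes shows $T=\{(i,a_i)\mid i\in[c]\}$ for some $a_1,\dots,a_c$. Fix $i<j$. The lock $Q_{ij}^{00}$ of~$X$ is connected, so $\pi$ maps it into one lock $Q_{ij}^{ab}$ of~$Y$. No guard of $Q_{ij}^{00}$ lies in~$S_0$. Hence each $\pi(x_t^0)$ is adjacent to a guard outside~$T$. This forces $\pi(x_t^0)=x_t^0$ for all~$t$, and it shows that no guard of $Q_{ij}^{ab}$ lies in~$T$. The latter means $(a,b)=(a_i,a_j)$. By (L2) this lock has bit~$0$, so $(i,a_i)$ and $(j,a_j)$ are adjacent in~$K$. Thus $T$ is a clique.
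\end{proof}

\begin{theorem}\label{thm:common}
Deciding $\vd(X,Y)\le c$ is \W2-hard with parameter~$c$. Unless $\FPT=\W1$, there is no computable function~$\rho$ for which a fixed-parameter algorithm distinguishes $\vd(X,Y)\le c$ from $\vd(X,Y)>\rho(c)\cdot c$.
\end{theorem}
\begin{proof}
Both statements hold for the domination number, see~\cite{CFK15} and~\cite{KLM19}. Given a graph on a vertex set~$U$ with domination number~$\gamma$, we construct graphs with $\vd(X^+,Y^+)=\gamma$ in polynomial time.

The guards are the elements of~$U$, each with its own color. For each $v\in U$ we add $|U|+1$ locks on the closed neighborhood~$N[v]$, each with its own colors. All locks have bit~$0$ in~$X$ and bit~$1$ in~$Y$. If $S$ is a dominating set, then $X-S\cong Y-S$ by~(L1). So $\vd(X^+,Y^+)\le\gamma$ by Lemma~\ref{lem:leaves}.

The same lemma now gives an isomorphism $\pi$ from $X-S$ to $Y-T$ for some $S$ and~$T$ with $|S|\le\vd(X^+,Y^+)\le|U|$. For each $v\in U$, one of the locks on~$N[v]$ contains no vertex of~$S$. Suppose that $S$ also avoids~$N[v]$. Then $\pi$ fixes all guards of this lock, and thus takes each $x_t^0$ to~$x_t^0$. This contradicts~(L2). Hence $S\cap U$ is a dominating set, and $\gamma\le\vd(X^+,Y^+)$.
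\end{proof}

\section{Graph edit distance}\label{sec:edge}

For graphs of maximum degree~$3$, one can decide $\ed(X,Y)\le d$ in time $n^{\mathcal{O}(d)}$ by trying all edits and using the isomorphism test of Luks~\cite{Luk82}. In this section, we show that the exponent has to grow linearly with~$d$, assuming ETH.

We reduce from decoding. For a matrix $A$ and a vector~$y$ over~$\F$, let $w(A,y)$ be the least Hamming weight of a solution of $Ax=y$, or $\infty$ if there is none.

\begin{theorem}[\cite{BBE21}]\label{thm:mld}
For each constant $\gamma\ge1$, it is \W1-hard with parameter~$\ell$ to distinguish $w(A,y)\le\ell$ from $w(A,y)>\gamma\ell$.
\end{theorem}

The next lemma is also known, cf.~\cite{BIWX11}. We include the short argument.

\begin{lemma}\label{lem:mld-eth}
Assuming ETH, $w(A,y)\le\ell$ cannot be decided in time $f(\ell)\,N^{o(\ell)}$, where $N$ is the size of~$A$.
\end{lemma}
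\begin{proof}
Divide the $s$ clauses of a $3$-CNF formula evenly into $\ell$ groups. Create one column for each group and each assignment to its variables that satisfies it. Each group gets a row with right-hand side~$1$ that indicates its columns. For any two groups and any variable they share, add a row with right-hand side~$0$. It holds the value of that variable in the columns of these two groups, and $0$ elsewhere. A solution of weight at most~$\ell$ picks exactly one column per group, and the chosen assignments must agree. So $w(A,y)\le\ell$ if and only if the formula is satisfiable. For fixed~$\ell$ we have $N\le2^{3s/\ell}s^{\mathcal{O}(1)}$. The assumed algorithm with a large constant~$\ell$ would thus contradict ETH.
\end{proof}

By Gaussian elimination, we may assume that $Ax=y$ is solvable, and we may then drop all zero rows. We first pass to a sparse system with the same optimum. Similar reductions to systems with bounded occurrence appear in~\cite{CGJY13}.

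\begin{lemma}\label{lem:sparse}
Given $A$ and $y$, one can construct in polynomial time a system~$L$ with the following properties, where $w=w(A,y)$.
\begin{enumerate}[nosep,label=(\alph*)]
\item The graphs $Z(L)$ and $Z(L_0)$ have maximum degree at most~$3$.
\item Some assignment violates exactly $w$ equations, each of which has only one variable.
\item Every assignment violates at least $w$ equations.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $A$ have $p$ columns, so that $w\le p$. We start with the equations $x_j=0$ for $j\in[p]$, and add $p+1$ \emph{blocks}. Block~$b$ has new variables~$x_{j,b}$ and the equations $x_j+x_{j,b}=0$. For each row~$i$ it also has the parity system $P\bigl((x_{j,b})_{j:A_{ij}=1};y_i\bigr)$.

Next we split every variable. If $z$ occurs in the equations $e_1,\dots,e_r$, we replace it in~$e_t$ by a new variable~$z'_t$. We add further variables $z_1,\dots,z_r$ and the \emph{linking equations} $z_t+z'_t=0$ for $t\le r$ and $z_t+z_{t+1}=0$ for $t<r$. The result is~$L$. An equation with three variables contributes~$2$ to the degree of each vertex in its pairs, and a shorter equation contributes at most~$1$. This gives~(a).

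For (b), take a solution of $Ax=y$ of weight~$w$. It extends to an assignment that satisfies all blocks and all linking equations. Exactly $w$ of the initial equations are violated.

For (c), consider an assignment that violates at most $p$ equations. For some~$b$, it satisfies block~$b$ and the linking equations of all variables introduced in this block. The values of the variables~$x_{j,b}$ are then well defined and solve $Ax=y$, so at least $w$ of them are~$1$. For each such~$j$, the copy of $x_j$ used in block~$b$ has value~$1$. Hence the initial equation of~$x_j$ or one of its linking equations is violated. These equations are different for different~$j$.
\end{proof}

It remains to remove the colors without raising the degree. Let $Z$ be one of $Z(L_0)$ and~$Z(L)$, with colors numbered $1,2,\dots$. To obtain the uncolored graph~$Z^*$, we replace each edge $vv'$ by a path $v,a,t,a',v'$. We call $t$ the \emph{midpoint}, and $a$ and~$a'$ the \emph{anchors} at $v$ and~$v'$. Each anchor at a vertex of color~$i$ is joined by one edge to a new cycle of length $2i+1$, its \emph{tag}. The path, the two tags and the two joining edges form the \emph{gadget} of~$vv'$. The graph $Z^*$ has maximum degree~$3$. Its only odd cycles are the tags, since the joining edges are bridges and every edge of $Z$ became a path of even length.

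\begin{lemma}\label{lem:edit}
Let $L$ be as in Lemma~\ref{lem:sparse}, and let $X=Z(L_0)^*$ and $Y=Z(L)^*$. Then $\ed(X,Y)=2w(A,y)$.
\end{lemma}
\begin{proof}
Let $w=w(A,y)$. Note that $X$ and $Y$ have the same number of edges.

For the upper bound, let $\xi$ be the assignment from Lemma~\ref{lem:sparse}(b). We apply the map of Lemma~\ref{lem:cfi}(a) to all pairs and to the equations satisfied by~$\xi$, and extend it to the gadgets of their edges. A violated equation has one vertex and one edge in each of $Z(L_0)$ and~$Z(L)$. We map this vertex and the new vertices of its gadget to their counterparts. This loses only the edge between the gadget and the pair. We obtain a bijection that loses exactly $w$ edges, so $w$ deletions and $w$ insertions suffice.

For the lower bound, consider any sequence of edits. The vertices that are never deleted define an injective partial map~$\pi$ from $X$ to~$Y$, and every edge lost by~$\pi$ is deleted at some point. The sequence has equally many edge insertions and edge deletions. So it suffices to show that $\pi$ loses at least $w$ edges. Call an edge of $Z(L_0)$ \emph{intact} if $\pi$ preserves all edges of its gadget.

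\begin{claim}
If $vv'$ is intact, then $\pi(v)$ and $\pi(v')$ are adjacent vertices of $Z(L)$, and they have the colors of $v$ and~$v'$, respectively.
\end{claim}

The tag of $a$ is mapped onto an odd cycle of the same length, hence onto a tag for the same color. Its vertex of degree~$3$ is mapped to the only such vertex of that tag. Thus $\pi(a)$ is an anchor at a vertex with the color of~$v$, and likewise for $\pi(a')$ and~$v'$. These two colors differ. So the common neighbor $\pi(t)$ of the two anchors is not a vertex of~$Z(L)$, and it must be a midpoint. By injectivity, $\pi(v)$ and $\pi(v')$ are the two ends of the gadget of this midpoint. This proves the claim.

The restriction of $\pi$ to the ends of intact edges is therefore a color-preserving partial map from $Z(L_0)$ to $Z(L)$ that preserves all intact edges. Let $\xi$ be an assignment as in Lemma~\ref{lem:cfi}(b) for this map. It violates at least $w$ equations~$e$, and for each of them some edge at $(e,0)$ is not intact. As gadgets are edge-disjoint, $\pi$ loses at least $w$ edges.
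\end{proof}

Combining Lemma~\ref{lem:edit} with Theorem~\ref{thm:mld} and Lemma~\ref{lem:mld-eth}, for $d=2\ell$, yields our last result.

\begin{theorem}\label{thm:ged}
For each constant $\gamma\ge1$, it is \W1-hard with parameter~$d$ to distinguish $\ed(X,Y)\le d$ from $\ed(X,Y)>\gamma d$, even if $X$ and $Y$ have maximum degree~$3$. Assuming ETH, $\ed(X,Y)\le d$ cannot be decided for such graphs in time $f(d)\,n^{o(d)}$ for any function~$f$.
\end{theorem}

\end{document}
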